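\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\CM}{\mathbb C}
\newcommand{\RM}{\mathbb R}
\newcommand{\NM}{\mathbb N}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\At}{\mathcal A}
\newcommand{\Ct}{\mathcal C}
\newcommand{\Kt}{\mathcal K}
\newcommand{\Mt}{\mathcal M}
\newcommand{\Qt}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title[Versal deformations and normal exponents]
{Versal deformations of vector fields\\ and normal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garay and van Straten stated that a holomorphic family of vector fields
passing through a positive resonance is equivalent, over a Cantor set, to a
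linear family modulo the equations of the resonant varieties. Two explicit
examples show that this statement is false as printed: the Cantor set must
take the normal exponents of the varieties into account, and the remainder
cannot be chosen logarithmic. With these two corrections we prove the theorem,
under the original positivity and Bruno conditions, by a short iteration in a
Banach algebra. Invariant cones, cylinders and tori are obtained as
consequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Poincar\'e and Dulac, invariant varieties near a singular point of a
vector field have been sought by putting the field in normal form. In the
presence of resonances the normalising series usually diverge \cite{Br71}, and
one has to decide which of the varieties seen in the normal form really exist.

The basic example is the planar family
\[ \dot x=(1+\mu+xy)\,x,\qquad \dot y=-y . \]
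The function $w=xy$ satisfies $\dot w=w(\mu+w)$. Hence the cylinder $xy=u$ is
invariant for $u=-\mu$, and it degenerates to a cone at $\mu=0$. Nearby
solutions leave the cylinder at the exponential rate $u$, which we call its
\emph{normal exponent}. Pyartli proved that such a family of cylinders survives
perturbation \cite{Py72}. Bruno found that in higher dimension the
corresponding formal family may diverge \cite{Br74}. Stolovitch proved that the
cone itself is analytic under positivity and arithmetic conditions \cite{St94}.
He later obtained a positive measure set of invariant varieties for fields
whose normal form preserves the resonant monomials \cite{St05}; such a normal
form has zero normal exponents.

Garay and van Straten proposed to treat all deformations at once. Their main
theorem \cite[\S4.5]{GvS} says that, over a Cantor set of frequencies, any
perturbation of the diagonal linear family can be brought back to that family,
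modulo logarithmic fields vanishing on the resonant varieties. They derive it
from an abstract normal form theorem for systems of Banach spaces.

\emph{That theorem is false as stated, so it cannot be proved at full strength.}
Section~2 shows this by two examples which can be solved by hand. What we prove,
in Section~4, is a corrected theorem with the same hypotheses and the same kind
of coordinate change. Each example forces one correction.
\begin{enumerate}
\item The normal exponents enter the small divisors. The Cantor set therefore
lies in the space of all parameters, not only of the frequencies, and it
depends on the perturbation. It has density one at the origin.
\item The remainder vanishes on the resonant varieties, but need not be
logarithmic.
\end{enumerate}
The first example makes Bruno's divergence phenomenon explicit. It also bears
on the recent paper \cite{MP}, which asserts the analyticity of a related ideal
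for logarithmic fields. If the parameters are counted as phase variables, the
example appears to conflict with that assertion; we do not use \cite{MP} or
pursue this point.

The proof of the corrected theorem is self-contained. Instead of transforming
the vector field repeatedly, we solve a single semilinear equation together
with its variational equation. The nonlinear term is a fixed analytic function
on a Banach algebra, so the iteration needs no flows, no compositions of
coordinate changes and no shrinking parameter domains. The linearised equation
is solved by the Cayley--Hamilton theorem, uniformly as the varieties
degenerate to the cone.

Several ideas are borrowed. Counterterms, and arithmetic conditions on normal
exponents, are classical for invariant tori \cite{Mo,BHS}; see \cite{LS} for
the multiple Hopf bifurcation. Correcting an embedding and a Floquet frame
simultaneously is the scheme of Jorba and Olmedo \cite{JO}. The merely
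geometric rate of convergence comes from R\"ussmann \cite{Ru10} and P\"oschel
\cite{Po}. Multiple eigenvalues are handled through determinants, as in
\cite{Ru01}, and smooth cut-offs of small divisors are a standard device.
Resonant monomials are replaced by parameters as in \cite{Br74,St05}.

\section{Divergent versal deformations}

\subsection{Resonances and Bruno sequences}
Fix $\Lambda=(\lambda_1,\dots,\lambda_d)\in\CM^d$ and
$S=\sum\lambda_ix_i\partial_{x_i}$. Let $\one_i$ be the standard basis vectors
and $(\cdot,\cdot)$ the standard bilinear form. An \emph{index} is a vector
$Q=K-\one_i$ with $K\in\NM^d$. It is \emph{resonant} if $(\Lambda,Q)=0$.

We assume throughout the \emph{positivity conditions} of \cite[\S2.3]{GvS}:
there are resonant $R_1,\dots,R_p\in\NM^d$ such that every resonant index is
uniquely of the form $\sum m_jR_j$ with $m_j\in\NM$. In particular the
$\lambda_i$ are non-zero and pairwise distinct. Put
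\[ \Qt_k=\{Q=K-\one_i:\ |K|\le2^k,\ (\Lambda,Q)\ne0\},\qquad
   \sigma_k=\min_{Q\in\Qt_k}|(\Lambda,Q)| . \]
A \emph{Bruno sequence} is a positive non-increasing sequence $(a_k)$ with
$\sum2^{-k}|\log a_k|<\infty$. We call $\Lambda$ a \emph{Bruno vector} if
$(\sigma_k)$ is a Bruno sequence.

\subsection{The statement of Garay and van Straten}
Introduce parameters $\phi\in\CM^d$, $u\in\CM^p$, $\mu\in\CM^l$, and put
\[ S_v=\sum_{i=1}^d(\lambda_i+\phi_i)x_i\partial_{x_i},\qquad
   J_j=x^{R_j}-u_j,\qquad J=(J_1,\dots,J_p). \]
The ideal $J$ defines the \emph{resonant varieties} $V_u$. The field $S_v$ is
tangent to all of them when $\phi$ belongs to
\[ H=\{\phi\in\CM^d:\ (\phi,R_j)=0\ \text{for all } j\}. \]
A \emph{perturbation} of $S_v$ is a holomorphic germ
$X_v=S_v+f(x,\phi,u,\mu)$ with $f(x,\phi,0,0)=O(|x|^2)$. We use changes of
variables
\begin{equation}\label{change}
 \varphi(x,\phi,u,\mu)=\bigl(\Phi(x,\phi,u,\mu),\ \phi+g(\phi,u,\mu),\ u,\ \mu\bigr),
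\end{equation}
with $g=0$ and $\Phi=x+O(|x|^2)$ when all parameters vanish. This form
expresses properties 2)--4) of the theorem in \cite[\S4.5]{GvS}.

The remaining property 1) claims that, for a Bruno vector $\Lambda$, one can
achieve $\varphi^*X_v=S_v$ modulo the module generated by the fields
$J_jx_i\partial_{x_i}$. Here $\varphi$ is to be holomorphic in $(x,u,\mu)$ on a
full polydisc, for each $\phi$ in a Cantor set $Z$.

The set $Z$ is defined by lower bounds on the non-zero numbers
$|(\Lambda+\phi,Q)|$, and the Bruno condition allows one to have $0\in Z$.
Since $(\Lambda+\phi,R_j)=(\phi,R_j)$, the set $Z$ is contained in $H$ near the
origin. The invariant varieties of \cite{GvS} also lie over $H$. Accordingly,
we work over $H$ and assert nothing outside it.

\subsection{A counter-example with dense poles}\label{SS:poles}
Take coordinates $(x,y,z)$ and $\Lambda=(1,-1,\alpha)$ with $\alpha=-\sqrt2$.
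This is a Bruno vector satisfying the positivity conditions, with $p=1$ and
$x^{R_1}=xy$. Every holomorphic germ $h$ is a sum of terms
\[ h_{k,m}(xy)\,x^kz^m\quad(k,m\ge0),\qquad
   h_{-k,m}(xy)\,y^kz^m\quad(k>0,\ m\ge0). \]
These are eigenfunctions of $S$ with the distinct eigenvalues $\pm k+m\alpha$,
and the functions $h_{\pm k,m}$ converge on a common disc.

\begin{proposition}
Let
\[ X_v=S_v+\frac{xy^2}{(1-x)(1-z)}\,\partial_y . \]
At $\phi=0$ there is no change of variables \eqref{change}, holomorphic in
$(x,y,z,u)$, such that $\varphi^*X_v-S$ has coefficients in $J$.
\end{proposition}

\begin{proof}
Suppose there is one, and substitute $u=xy$. As $S(xy)=0$, we obtain a germ
$(\Phi_1,\Phi_2,\Phi_3)$ tangent to the identity, and functions $g_i=g_i(xy)$
vanishing at $0$, with
\begin{gather*}
 S\Phi_1=(1+g_1)\Phi_1,\qquad S\Phi_3=(\alpha+g_3)\Phi_3,\\
 S\Phi_2=(-1+g_2)\Phi_2+\frac{\Phi_1\Phi_2^2}{(1-\Phi_1)(1-\Phi_3)} .
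\end{gather*}
(The same equations arise if the fields are first lifted to $(x,y,z,u)$-space,
as in \cite[\S3.1]{GvS}.) Decomposing the first two equations into
eigenfunctions gives $g_1=g_3=0$, $\Phi_1=c_1(xy)x$ and $\Phi_3=c_3(xy)z$, with
$c_1(0)=c_3(0)=1$.

On $y=0$ the third equation reads $(S+1)\Phi_2=O(\Phi_2^2)$, and $S+1$ is
injective on series in $x,z$. Looking at the terms of lowest order, we see that
$\Phi_2$ vanishes on $y=0$. So $h=y/\Phi_2$ is holomorphic, and it satisfies
the linear equation
\[ (S+g_2)h=-\frac{c_1\,xy}{(1-c_1x)(1-c_3z)} . \]
Therefore, on a fixed disc and for all $k,m\ge0$,
\[ \bigl(k+m\alpha+g_2(u)\bigr)\,h_{k,m}(u)=-u\,c_1(u)^{k+1}c_3(u)^m . \]
The case $k=m=0$ shows that $g_2\not\equiv0$, so $g_2$ is an open map. The
non-zero numbers $k+m\alpha$ accumulate at $0$. Hence there are arbitrarily
small $u\ne0$ at which one of the left-hand sides vanishes, while no right-hand
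side does. This is a contradiction.
\end{proof}

Thus the printed theorem fails, even if the remainder is not required to be
logarithmic. The number $-g_2(u)$ is the normal exponent, and the values of $u$
at which it resonates with the frequencies have to be removed.

\subsection{A counter-example to the logarithmic remainder}
With the same $\Lambda$, consider
\[ X=S+x^2y\,\partial_x+xy\,\partial_z . \]

\begin{proposition}
No holomorphic germ tangent to the identity transforms $X$ into a logarithmic
field, that is, a field tangent to the three coordinate planes.
\end{proposition}

\begin{proof}
Otherwise $X$ has an invariant analytic surface $z=\psi(x,y)$ through the
origin, so that $x(1+xy)\psi_x-y\psi_y=\alpha\psi+xy$. The part
$\psi_0(w)$ of $\psi$ consisting of powers of $w=xy$ then solves Euler's
equation $w^2\psi_0'=\alpha\psi_0+w$. Its only formal solution,
$-\sum_{n\ge1}(n-1)!\,(w/\alpha)^n$, diverges.
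\end{proof}

So the remainder cannot be logarithmic over any set of parameters containing
the origin. The example also contradicts the version of Stolovitch's theorem
given in \cite[\S2.6]{GvS}. It does not affect the analyticity of the cone.

\section{The homological equation}

\subsection{Functional analytic setting}
Fix an integer $s\ge1$. Let $P$ be a closed ball around the origin in
$H\times\CM^p\times\CM^l$, with points $t=(\phi,u,\mu)$. Let $\Ct$ be the Banach
algebra of complex functions of class $C^s$ on $P$, with the norm
\[ \|c\|=\sum_{|\alpha|\le s}\frac{\tau^{|\alpha|}}{\alpha!}
   \sup_P|\partial^\alpha c| . \]
We take $P$ and $\tau>0$ so small that $\|u_j\|\le2^{-|R_j|-1}$. For
$\frac12\le r\le1$, let $\At_r$ be the Banach algebra of series
\[ h=\sum_{K\in\NM^d}c_Kx^K,\qquad c_K\in\Ct,\qquad
   |h|_r=\sum\|c_K\|\,r^{|K|}<\infty . \]
Columns and $d\times d$ matrices are normed by adding the norms of their
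entries. The letter $C$ denotes constants independent of $r$ and $k$, and of
the numbers $n,c,\delta$ introduced in Section~4.

Put $\omega=\Lambda+\phi$ and $\Omega=\diag(\omega)$. For a scalar $h$, a column
$y$ and a matrix $M$ define
\[ \nabla h=S_v(h),\qquad \nabla y=S_v(y)-\Omega y,\qquad
   \nabla M=S_v(M)-\Omega M+M\Omega . \]
The Leibniz rule holds for all products. We give the monomial $x^K$ the index
$K$ in a scalar, $K-\one_i$ in entry $i$ of a column, and $K+\one_j-\one_i$ in
entry $(i,j)$ of a matrix. Indices add under products, and $\nabla$ multiplies
a monomial of index $Q$ by $(\omega,Q)$. A non-resonant monomial of degree less
than $2^k$ has its index in $\Qt_k$.

\subsection{Resonant series}\label{SS:res}
A scalar, column or matrix is \emph{resonant} if all its monomials have
resonant index. It is then annihilated by $\nabla$, by positivity and because
$\phi\in H$. A resonant scalar is a series in the $x^{R_j}$. Substituting $u_j$
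for $x^{R_j}$ defines a ring homomorphism $h\mapsto\langle h\rangle\in\Ct$.

\begin{lemma}
A resonant scalar can be written $h=\langle h\rangle+\sum J_jh_j$, with
$\|\langle h\rangle\|\le|h|_r$ and $|h_j|_r\le C|h|_r$.
\end{lemma}

\begin{proof}
Replace the monomials $w=x^{R_j}$ one at a time, using
\[ w^m-u_j^m=J_j\sum_{i<m}w^{m-1-i}u_j^i . \]
Since $\|u_j\|\le\frac12|w|_r$, the last sum has norm at most $2|w|_r^{m-1}$.
\end{proof}

By positivity, the resonant part of a column $y$ has entries $x_ih_i$ with
resonant scalars $h_i$. We put $\langle y\rangle=(\langle h_i\rangle)_i\in\Ct^d$.
If $\langle y\rangle=0$, the lemma writes this resonant part as $\sum J_jy_j$
with $|y_j|_r\le C|y|_r$.

\subsection{Normal exponents}\label{SS:hom}
Let $B$ be a resonant matrix with $|B|_r\le1$. The traces of its powers are
resonant, hence so are the coefficients of $\det(z-B)$. The \emph{exponents} of
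$B$ are the roots $\nu_1(t),\dots,\nu_d(t)$ of $\langle\det(z-B)\rangle$. Put
\[ \nu_0=0,\qquad \Delta_B(z)=\prod_{i,j=0}^d(z-\nu_i+\nu_j),\qquad
   \kappa=(d+1)^2,\qquad N=(2s+2)\kappa . \]

Let $T$ be either multiplication by $B$ on columns, or $\ad B=[B,\cdot\,]$ on
matrices. Both are restrictions of $\ad\hat B$, where $\hat B=\diag(0,B)$ has
size $d+1$. The coefficients of $\det(z-\ad\hat B)$ are universal polynomials
in those of $\det(z-B)$. So they are resonant, and
\[ \Delta_B(z)=\langle\det(z-\ad\hat B)\rangle . \]
In particular the coefficients of $\Delta_B$ are elements of $\Ct$, bounded and
Lipschitz as functions of $B$. The Cayley--Hamilton theorem and the lemma of
\S\ref{SS:res} give operators $T_j$ of norm at most $C$ with
\begin{equation}\label{CH}
 \Delta_B(T)=\sum_jJ_jT_j .
\end{equation}

\begin{lemma}
Let $0<a\le2^{-k}$, and let $h$ be a column or a matrix whose indices all lie
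in $\Qt_k$. There are $Lh$ and $L_jh$, of norm at most $Ca^{-N}|h|_r$, such that
\[ (\nabla-T)Lh=h+\sum_jJ_j\,L_jh \]
at every $t\in P$ where $|\Delta_B((\omega,Q))|\ge a^\kappa/2$ for all
$Q\in\Qt_k$.
\end{lemma}

\begin{proof}
By linearity and the choice of norm, we may assume that $h$ is a single
monomial, of index $Q$. Fix a smooth function $\chi$ on $\CM$ with
$\chi(w)=1/w$ for $|w|\ge\frac12$. Put $z=(\omega,Q)$, $\theta=a^\kappa$, and
\[ \iota=\theta^{-1}\chi\bigl(\Delta_B(z)/\theta\bigr),\qquad
   Lh=\iota\,\frac{\Delta_B(z)-\Delta_B(T)}{z-T}\,h,\qquad
   L_jh=-\iota\,T_jh . \]
The fraction is a polynomial in $z$ and $T$. As $\nabla B=0$, the operator
$\nabla$ commutes with $T$, so
\[ (\nabla-T)Lh=(z-T)Lh=\iota\Delta_B(z)h-\iota\Delta_B(T)h . \]
At the points in question $\iota\Delta_B(z)=1$, and \eqref{CH} gives the
identity.

Since $\|z\|\le C/a$, both the fraction and $\Delta_B(z)$ have norm at most
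$C/\theta$. The chain rule then gives $\|\iota\|\le C\theta^{-2s-1}$, which
proves the bounds.
\end{proof}

\section{Versal deformations and invariant varieties}

\subsection{Versal deformations over a Cantor set}

\begin{theorem}
Let $\Lambda$ satisfy the positivity conditions, let $X_v$ be a perturbation of
$S_v$, let $(a_k)$ be a Bruno sequence, and let $s\ge1$. There are a polydisc
$D\subset\CM^d$ and a neighbourhood $P\subset H\times\CM^p\times\CM^l$, both
centred at the origin, and the following objects of class $C^s$ in $t\in P$: a
holomorphic embedding $\Phi:D\to\CM^d$, a vector $g\in\CM^d$, holomorphic
vector fields $Y_1,\dots,Y_p$ on $D$, and a polynomial
$\prod_{i=1}^d(z-\nu_i)$. With $\nu_0=0$ and
\[ \Kt=\bigl\{t\in P:\ |(\Lambda+\phi,Q)-\nu_i+\nu_j|\ge a_k\ \text{ for }
   k\ge0,\ Q\in\Qt_k,\ 0\le i,j\le d\bigr\}, \]
they have these properties:
\begin{enumerate}
\item Over $\Kt$, the change of variables \eqref{change} satisfies
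\[ \varphi^*X_v=S_v+\sum_{j=1}^p(x^{R_j}-u_j)\,Y_j . \]
\item Where $u=0$ and $\mu=0$, one has $g=0$ and $\Phi=x+O(|x|^2)$.
\item Where $u=0$, all the $\nu_i$ vanish.
\item $\Phi$, $g$ and the $Y_j$ are holomorphic over the interior of $\Kt$.
\end{enumerate}
\end{theorem}

By (3), the slice $u=0$ of $\Kt$ is defined by conditions on $\Lambda+\phi$
alone. If $\Lambda$ is a Bruno vector we can take $a_k\le\sigma_k$, and then
$0\in\Kt$. Section \ref{SS:poles} shows that the exponents cannot be left out
of the definition of $\Kt$. We do not claim that the conditions involving
differences of two non-zero exponents are necessary.

The proof occupies \S\S\ref{SS:prep}--\ref{SS:conv}.

\subsection{Preparation}\label{SS:prep}
The $\lambda_i$ are non-zero and distinct. So $X_v$ has a singular point which
depends holomorphically on the parameters, and its eigenvalues are simple. Move
this point to the origin, diagonalise the linear part, and take the eigenvalues
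minus $\Lambda$ as the new $\phi$. This is a holomorphic change of the form
\eqref{change}, equal to the identity for $u=0$, $\mu=0$. We may therefore
assume that $f=O(|x|^2)$ for all parameter values.

The scaling $x\mapsto\rho x$, $u_j\mapsto\rho^{|R_j|}u_j$ preserves $S_v$ and
$J$, and makes $f$ of size $O(\rho)$. Fix $P$, $\tau$ and $\beta>0$ small
enough. By Cauchy's inequalities,
\[ f(y,\phi+g,u,\mu)=\sum f_{K,K'}\,y^Kg^{K'},\qquad
   \sum\|f_{K,K'}\|\,3^{|K|}(2\beta)^{|K'|}=O(\rho). \]
With the parameter $\phi+g$, the field $X_v$ is $\Omega y+F(y,g)$, where
\[ F(y,g)=\diag(g)\,y+f(y,\phi+g,u,\mu). \]
On the set $|y-x|_r\le1$, $\|g\|\le\beta$ in $\At_r^d\times\Ct^d$, the map $F$
is analytic and its first two derivatives are bounded by $C$. Those of $f$ are
$O(\rho)$.

Property (1) says that $\nabla\Phi\equiv F(\Phi,g)$ modulo $J$. We solve this
equation together with
\[ \nabla M\equiv F_y(\Phi,g)M-MB\pmod J , \]
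where $M$ is an invertible matrix and $B$ a resonant one. The second equation
says that the frame $M$ reduces the variational equation to the matrix
$\Omega+B$.

\subsection{The iteration}
Replacing $a_k$ by $\min(a_k,2^{-k})$ only enlarges $\Kt$, so assume
$a_k\le2^{-k}$. For a large $c$ and a small $\delta$, put $r_0=1$ and
\[ \delta_n=2^{-n}\delta,\qquad k_n=\max\{k:\ a_k^N\ge\delta_n\},\qquad
   r_{n+1}=r_n\exp(-c\,2^{-k_n}). \]
If $k_n=k$, then $2^{-n}>a_{k+1}^N$. Consequently
\[ \sum_n2^{-k_n}\le\sum_{k\ge k_0}2^{-k}\bigl(1+N|\log_2a_{k+1}|\bigr). \]
By the Bruno condition this tends to $0$ with $\delta$. So for fixed $c$ and
small $\delta$, all $r_n$ are at least $\frac12$.

At step $n$ we have data $\Phi,g,M,B$, with $B$ resonant, and errors $e$ (a
column) and $E$ (a matrix). They are defined over all of $P$ and satisfy, at
radius $r_n$,
\begin{equation}\label{ind}
 |e|\le\delta_n^4,\qquad |E|\le\delta_n^2,\qquad
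 |\Phi-x|,\ \|g\|,\ |M-1|,\ |B|\le\sqrt\delta .
\end{equation}
We start from $\Phi=x$, $g=0$, $M=1$, $B=0$, $e=F(x,0)$, $E=F_y(x,0)$. The
scale $\rho$ is chosen last, so small that $f$ and its first derivatives have
norm at most $\delta^4$.

Write $F,F_y,F_g$ for the values at $(\Phi,g)$. The $\Ct$-linear map
$\gamma\mapsto\langle M^{-1}F_g\gamma\rangle$ of $\Ct^d$ differs from the
identity by at most $C\sqrt\delta$. So there is a unique $\gamma$ such that
\[ h=e+M^{-1}F_g\gamma\qquad\text{satisfies}\qquad\langle h\rangle=0, \]
and $\|\gamma\|,|h|\le C\delta_n^4$. Decompose
\[ h=h^0+h^-+h^+,\qquad E=E^0+E^-+E^+ \]
into the resonant part, the non-resonant terms of degree less than $2^{k_n}$,
and the rest. Apply the lemma of \S\ref{SS:hom} with $k=k_n$ and $a=a_{k_n}$.
Since $a^{-N}\le1/\delta_n$, it gives
\[ \xi=Lh^-,\qquad \eta=LE^-,\qquad |\xi|\le C\delta_n^3,\qquad
   |\eta|\le C\delta_n . \]
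The new data are
\[ \Phi'=\Phi+M\xi,\qquad g'=g+\gamma,\qquad M'=M(1+\eta),\qquad B'=B+E^0 . \]
The new errors are defined by
\begin{align*}
 M'e'&=M(h^++E\xi)+\bigl(F(\Phi',g')-F-F_yM\xi-F_g\gamma\bigr),\\
 M'E'&=M(E^++E\eta-\eta E^0)+\bigl(F_y(\Phi',g')-F_y\bigr)M' .
\end{align*}

The increments of the data are at most $C\delta_n$. Their sum is at most
$2C\delta$, so the last bounds in \eqref{ind} persist for small $\delta$.
Passing from $r_n$ to $r_{n+1}$ multiplies the norms of $h^+$ and $E^+$ by at
most $\exp(-c)$. By Taylor's formula, the large brackets above are
$O(\delta_n^6)$ and $O(\delta_n^3)$ respectively. Hence
\[ |e'|_{r_{n+1}}\le C(\exp(-c)+\delta)\,\delta_n^4,\qquad
   |E'|_{r_{n+1}}\le C(\exp(-c)+\delta)\,\delta_n^2 . \]
Choose first $c$ and then $\delta$ so that $C(\exp(-c)+\delta)\le\frac1{16}$.
Then \eqref{ind} holds at step $n+1$.

\subsection{Convergence}\label{SS:conv}
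The data converge in $\At_{1/2}$ to limits
$\Phi_\infty,g_\infty,M_\infty,B_\infty$, and the errors tend to zero. We take
for $\nu_i$ the exponents of $B_\infty$; this defines $\Kt$.

Let $t\in\Kt$, $a=a_{k_n}$, $Q\in\Qt_{k_n}$ and $z=(\omega,Q)$. Then
$|\Delta_{B_\infty}(z)|\ge a^\kappa$. The matrix $B$ of step $n$ satisfies
$|B_\infty-B|_{1/2}\le2\delta_n^2$, so
\[ |\Delta_{B_\infty}(z)-\Delta_B(z)|\le Ca^{-\kappa}\delta_n^2
   \le C\delta\,a^{N-\kappa}\le a^\kappa/2 . \]
Thus the identity in the lemma of \S\ref{SS:hom} holds over $\Kt$ at every
step.

Now consider the defects
\[ U=F-\nabla\Phi-Me,\qquad W=F_yM-\nabla M-M(B+E). \]
They vanish at step $0$. Substituting the definitions of the new data and
errors, and using the Leibniz rule, gives the exact identities
\begin{align*}
 U'&=U+W\xi+M\bigl(h^0+h^--(\nabla-B)\xi\bigr),\\
 W'&=W(1+\eta)+M\bigl(E^--(\nabla-\ad B)\eta\bigr).
\end{align*}
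By \S\ref{SS:res} and \S\ref{SS:hom}, over $\Kt$ the two large brackets are
combinations of the $J_j$. Their coefficients lie in $\At_{1/2}$ and have norms
$O(\delta_n^3)$ and $O(\delta_n)$ respectively. By induction,
$U=\sum J_jU_j$ and $W=\sum J_jW_j$ over $\Kt$, where
\[ W_j'=W_j(1+\eta)+O(\delta_n),\qquad U_j'=U_j+W_j\xi+O(\delta_n^3). \]
So the $W_j$ converge in $\At_{1/2}$, and then so do the $U_j$. In the limit,
for $t\in\Kt$ and $|x_i|<\frac12$,
\[ F(\Phi_\infty,g_\infty)-\nabla\Phi_\infty=\sum_jJ_jU_{j,\infty}. \]
As $|\Phi_\infty-x|_{1/2}\le\sqrt\delta$, the map $\Phi_\infty$ embeds
$D=\{|x_i|<\frac14\}$. This proves (1), with
$Y_j=(\partial_x\Phi_\infty)^{-1}U_{j,\infty}$.

Over $\Kt$ the function $\chi$ is only evaluated where it equals $1/w$. So all
the iterates are holomorphic over the interior of $\Kt$, and (4) follows.

Finally, let $u=0$. We claim that at every step
\[ g=0,\qquad \Phi-x,\ e=O(|x|^2),\qquad B,\ E=O(|x|). \]
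This is true at step $0$, by the preparation. If it is true at step $n$, then
$\langle e\rangle=0$, so $\gamma=0$, $\xi=O(|x|^2)$ and $\eta=O(|x|)$. The
formulas for the new data and errors then give the claim at step $n+1$. This
proves (2). For $u=0$ the operation $\langle\cdot\rangle$ takes the constant
term, so $\langle\det(z-B_\infty)\rangle=z^d$, which is (3).\qed

\subsection{The size of the Cantor set}\label{SS:size}
From now on $\Lambda$ is a Bruno vector, $s\ge\kappa$, and we use the Bruno
sequence
\[ a_k=\bigl(8^{-k-1}\min(1,\sigma_k)\bigr)^{d\kappa}. \]

\begin{proposition}
Let $H'$ be $H$ or $H\cap i\RM^d$. Let $\Mt\subset P$ be a real $C^s$
submanifold through $0$ on which $t\mapsto\phi$ is a submersion to $H'$. Then
$\Kt\cap\Mt$ has Lebesgue density one at $0$ in $\Mt$. In particular this holds
for $\Mt=P$.
\end{proposition}

\begin{proof}
Choose a real basis $(b_m)$ of $H'$ in $\ZM^d\cup i\ZM^d$; it spans $H$ over
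$\CM$. Complete the coordinates of $\phi$ in this basis to a chart of $\Mt$,
and consider the cube of radius $\varepsilon$ around $0$. On it
$\nu_i=O(\varepsilon^{1/d})$, by property (3).

Suppose that an inequality defining $\Kt$ fails for $Q\in\Qt_k$ somewhere in
the cube. Put $q=\max_m|(b_m,Q)|\le C2^k$. Since $a_k\le\sigma_k/2$,
\[ \sigma_k\le|(\Lambda,Q)|\le C(q\varepsilon+\varepsilon^{1/d}). \]
Hence $\varepsilon\ge C^{-1}(2^{-k}\sigma_k)^d$, and $k\to\infty$ as
$\varepsilon\to0$. Also $q\to\infty$: as $\Lambda\in H$, the non-zero number
$(\Lambda,Q)$ takes only finitely many values while $q$ is bounded.

Consider a coordinate line in a direction $b_m$ with $|(b_m,Q)|=q$. Along it
$z=(\omega,Q)$ is affine. The inequality can only fail on the interval
$|z|\le1$, and where it fails $|\Delta_{B_\infty}(z)|\le Ca_k$. On this
interval the $\kappa$-th derivative of $\Delta_{B_\infty}(z)$ along the line is
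\[ \kappa!\,(b_m,Q)^\kappa+O(q^{\kappa-1}). \]
So either its real part or its imaginary part has modulus at least $1$
throughout the interval.

We use the elementary estimate going back to \cite{Py69}: if a real function
satisfies $|y^{(\kappa)}|\ge1$ on an interval, then the set $|y|\le a$ has
length at most $C_\kappa a^{1/\kappa}$. By Fubini's theorem, $Q$ removes from
the cube a proportion at most $Ca_k^{1/\kappa}/\varepsilon\le C4^{-kd}$. The
set $\Qt_k$ has at most $C2^{kd}$ elements, and only large $k$ occur. So the
total proportion removed tends to $0$ with $\varepsilon$.
\end{proof}

\subsection{Invariant varieties}
Let $X_\mu=S+f(x,\mu)$ be a holomorphic family with $f(x,0)=O(|x|^2)$. Apply
the theorem to $X_v=S_v+f$, and put
\[ \Mt=\{t\in P:\ \phi+g(t)=0\}. \]

\begin{corollary}
For $t\in\Mt\cap\Kt$, the variety $\Phi(V_u\cap D)$ is invariant under $X_\mu$,
and the flow on it is conjugate to that of $S_v$ on $V_u\cap D$. These
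varieties form a Whitney $C^s$ family which contains, at $t=0$, an analytic
resonant cone of $X_0$. If $(u,\mu)\mapsto g(0,u,\mu)$ is a submersion at $0$,
then $\Mt\cap\Kt$ has density one at $0$ in $\Mt$.
\end{corollary}

\begin{proof}
The field $S_v+\sum J_jY_j$ preserves $J$ and agrees with $S_v$ on $V_u$, and
$0\in\Mt\cap\Kt$. Under the last hypothesis, $\Mt$ is a manifold near $0$ which
submerses onto $H$, because $\partial_\phi g(0)=0$. So \S\ref{SS:size} applies.
\end{proof}

The existence of the cone is Stolovitch's theorem \cite{St94}. The submersion
hypothesis holds when the eigenvalues of $X_\mu$ at its singular point depend
submersively on $\mu$: by \S\ref{SS:prep}, their differential is
$-\partial_\mu g(0)$.

For $\Lambda=(1,-1)$, the non-resonant divisors $(\omega,Q)$ are bounded away
from zero. Then $\Kt$ is a neighbourhood of the origin and the family is
holomorphic, as in Pyartli's theorem \cite{Py72}.

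For the multiple Hopf bifurcation, take $d=2n$ and $\Lambda=(i\alpha,-i\alpha)$,
where the entries of $\alpha\in\RM^n$ are rationally independent. Assume that
for real $\mu$ the field $X_\mu$ is real for the structure $x_{n+j}=\bar x_j$,
and that its eigenvalues depend submersively on real $\mu$. If we choose
$\chi(\bar w)=\overline{\chi(w)}$, the construction of $\Phi$ and $g$ commutes
with this real structure. The real points of $\Mt$ then form a manifold on
which $\phi\in H\cap i\RM^d$ and $u\in\RM^n$ are independent coordinates. By
\S\ref{SS:size}, $\Kt$ has density one at the origin in this manifold. For each
of its points in $\Kt$ with all $u_j>0$ small, $\Phi$ maps the torus
$|x_j|^2=u_j$ to an invariant torus of $X_\mu$ with quasi-periodic flow. These
tori shrink to the singular point as $t\to0$.

\end{document}
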